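\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[The Non-Abelian Kadison-Singer Problem]{The Kadison-Singer Problem for Non-Abelian von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Marcus, Spielman and Srivastava, pure states on the
diagonal operators extend uniquely to $B(\cl H)$. We find all von Neumann
algebras with this property. They are the block diagonal algebras whose
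blocks, with finitely many exceptions, have bounded dimension. In
particular, some pure state on $\prod_n M_n$ has more than one extension,
and its composition with the expectation onto the blocks is not even pure.
These results follow from a new construction of pure states, which needs
no axioms beyond ZFC. We also prove a block version of Anderson's
equivalence between paving and uniqueness, and show that uniqueness
already fails on strictly upper triangular operators and on block
Toeplitz operators.
\end{abstract}

\maketitle

\section{Introduction}

Kadison and Singer \cite{KS} showed that a pure state on the continuous
MASA in $B(\cl H)$ can have several state extensions, and asked whether
this can happen for the discrete MASA. Anderson \cite{An1, An2} proved
that uniqueness is equivalent to paving, and that the obvious extension,
obtained by composing with the expectation onto the diagonal, is always
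pure. Casazza and Tremain \cite{CT} reduced paving to triangular
matrices. Paulsen and Raghupathi \cite{PR} obtained this reduction one
state at a time, together with an analogue for Toeplitz operators.
Paving was then proved by Marcus, Spielman and Srivastava \cite{MSS}.
Popa and Vaes \cite{PV} went on to find all MASAs with the paving
property in von Neumann algebras with separable predual, and a proof of
their conjecture on strong operator paving has recently appeared
\cite{OA}. All of this concerns abelian subalgebras. Bunce and Chu
\cite{BC} characterized the norm separable C*-subalgebras of a von
Neumann algebra whose pure states extend uniquely. For non-abelian von
Neumann subalgebras of $B(\cl H)$ the question seems to have remained
open, the basic case being $\prod_n M_n \subseteq B(\bigoplus_n \bb C^n)$.

We answer it in Theorem \ref{main}. \emph{The pure states of a von
Neumann algebra $\cl N \subseteq B(\cl H)$ all extend uniquely if and
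only if $\cl H = \bigoplus_i \cl H_i$, $\cl N = \prod_i B(\cl H_i)$, and
there is a finite $d$ such that $\dim \cl H_i \le d$ for all but finitely
many $i$.} Thus the Kadison-Singer theorem is false for $\prod_n M_n$. So
is Anderson's theorem on the purity of the obvious extension. The same
method decides the Kadison-Singer problem with coefficients in a von
Neumann algebra with separable predual, and for block diagonal
subalgebras of arbitrary factors.

The sufficiency of our condition is a quick consequence of \cite{MSS},
and the reduction to block diagonal algebras is routine. The work lies in
treating large blocks. It is easy to write down an operator that cannot
be paved by unions of blocks, but this only defeats the center of
$\cl N$. Every operator can still be paved by projections in $\cl N$. In
fact, by \cite{MSS}, a pure state on $\prod_n M_n$ that is multiplicative
on some MASA of that algebra extends uniquely. Pure states that are
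multiplicative on no MASA were first built using the continuum
hypothesis, on $B(\cl H)$ by Akemann and Weaver \cite{AW} and on
$\prod_n M_n$ by Akemann, Anderson and Tanbay \cite{AAT}. Koszmider
\cite{Ko} removed the hypothesis for atomic MASAs. He prescribes a face
of the state space and takes an arbitrary extreme point of it, whereas we
need a pure state with a prescribed kind of extension.

Our main tool, Theorem \ref{pure}, produces such states in ZFC. From
\cite{Ko} we take the idea of giving each of continuum many requirements
a coordinate of its own, and we combine it with Kunen's method of
independent families \cite{Ku}. We verify the hypothesis of Theorem
\ref{pure} in two ways. The first uses Day's convexity argument
\cite{Da}. The second uses Ramsey's theorem followed by an average over
shifts, a device of Brunel and Sucheston \cite{BS} from Banach space
theory.

\section{Extension Results}

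A {\bf block decomposition} of a Hilbert space is an orthogonal direct
sum $\cl H = \bigoplus_{i \in J} \cl H_i$ of non-zero subspaces. For
$A \subseteq J$ we let $P_A$ be the projection onto
$\bigoplus_{i \in A} \cl H_i$, and we write $P_i = P_{\{i\}}$ and
$\xi_i = P_i \xi$. A vector is {\bf finitely supported} if only finitely
many $\xi_i$ are non-zero. The {\bf block diagonal algebra} is
$\cl N = \prod_i B(\cl H_i)$, and its center is
$\cl Z \cong \ell^{\infty}(J)$. The letter $E$ always denotes the
expectation $E(x) = \sum_i P_i x P_i$ for the decomposition at hand. We
write $\delta_n$ for the canonical basis vectors of
$\ell^2 = \ell^2(\bb N)$ and $\omega_{\xi}$ for the state given by a unit
vector $\xi$. The algebra $\ell^{\infty}(\cl N)$ of bounded sequences in
$\cl N$ acts on $\ell^2 \otimes \cl H$, where it is the block diagonal
algebra for the blocks $\delta_n \otimes \cl H_i$. Limits and closures of
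sets of states are taken in the weak* topology.

We use the following standard facts without comment. A state $\phi$ is
pure if and only if the only state $\rho \le 2\phi$ is $\phi$. If
$0 \le h \le I$ and $\phi(h) = 1$, then $\phi(x) = \phi(hxh)$ for all
$x$. If moreover $h$ is a projection, then $\phi$ is pure if and only if
it is pure on the corner determined by $h$. A pure state is
multiplicative on the center. Finally, a state $\phi$ on $B(\cl H)$ that
is multiplicative on $\cl Z$ satisfies $\phi(xz) = \phi(x)\phi(z)$ for
$x \in B(\cl H)$ and $z \in \cl Z$.

For $a = a^*$ and a projection $p$, the {\bf oscillation} of $a$ on $p$ is
$$\osc(a,p) = \min_{\lambda \in \bb R} \| p(a - \lambda I)p \|.$$
The minimum is attained with $|\lambda| \le \|a\|$. The oscillation
increases with $p$, and $\osc(a,r) \le \osc(a,p) + 4\|p - r\|$ when
$\|a\| \le 1$.

\begin{defn} \label{pers} A set $W$ of finitely supported unit vectors in
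$\cl H$ is {\bf persistent} if there is a non-empty family $\cl L$ of
projections in $\cl N$ such that:
\begin{itemize}
\item[(a)] the range of every $p \in \cl L$ meets $W$,
\item[(b)] for every $p \in \cl L$, $a = a^* \in \cl N$ and
$\epsilon > 0$, there is $p' \in \cl L$ with $p' \le p$ and
$\osc(a,p') < \epsilon$.
\end{itemize}
\end{defn}

Condition (b) lets us make any finite number of operators nearly scalar,
one after another, without losing contact with $W$. To obtain a pure
state we must deal with continuum many operators at once. The next result
shows that this can be done after passing from $\cl N$ to
$\ell^{\infty}(\cl N)$.

\begin{thm} \label{pure} Let $\cl H$ be separable, with block diagonal
algebra $\cl N$, and let $q = (q_n)$ be a sequence of projections in
$\cl N$ that converges strongly to $I$. Let $\fr W$ be a non-empty,
downward directed family of persistent sets. Then there is a state $\Psi$
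on $B(\ell^2 \otimes \cl H)$ such that:
\begin{itemize}
\item[(i)] the restriction of $\Psi$ to $\ell^{\infty}(\cl N)$ is pure,
\item[(ii)] $\Psi(q) = 1$,
\item[(iii)] for every $W \in \fr W$, $\Psi$ is in the closure of
$\{ \omega_{\delta_n \otimes \xi} : n \in \bb N, \ \xi \in W \}$.
\end{itemize}
\end{thm}

\begin{proof} \emph{Step 1: reduction to finite rank.} Let $W$ be
persistent, with family $\cl L$, and let $\eta > 0$. Call a finite rank
projection in $\cl N$ \emph{$0$-good} if its range meets $W$. Call it
\emph{$(k+1)$-good} if there is a finite list of $k$-good subprojections
of it such that every self-adjoint contraction in $\cl N$ has oscillation
less than $\eta$ on some member of the list. We claim that, for every
$k$, each $p \in \cl L$ dominates a $k$-good projection.

For $k = 0$, take $\xi \in W$ in the range of $p$ and project onto the
span of the vectors $\xi_i$. Assume the claim for $k$. By (b), for each
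self-adjoint contraction $a \in \cl N$ there is a $k$-good $p_a \le p$
with $\osc(a,p_a) < \eta$. Since $p_a$ has finite rank, the set
$\{ b : \osc(b,p_a) < \eta \}$ is relatively open in the weak operator
topology. By compactness, finitely many of these sets cover the
self-adjoint contractions of $\cl N$. The supremum of the corresponding
projections $p_a$ is $(k+1)$-good and is dominated by $p$.

\emph{Step 2: independent coordinates.} Let $\cl Q$ be a countable, norm
dense subset of the finite rank projections of $\cl N$, and regard
$\fr c = 2^{\aleph_0}$ as an initial ordinal. A \emph{condition} is a
function from a finite subset of $\fr c$ into $\cl Q$. Two conditions are
\emph{compatible} if their union is a condition. By the
Hewitt-Marczewski-Pondiczery theorem \cite[2.3.15]{En}, a product of
$\fr c$ countable discrete spaces is separable. Hence there are functions
$f_{\gamma} : \bb N \to \cl Q$, $\gamma < \fr c$, such that
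$$[c] = \{ n \in \bb N : f_{\gamma}(n) = c(\gamma) \text{ for all }
\gamma \in \operatorname{dom} c \}$$
is non-empty for every condition $c$. Incompatible conditions give
disjoint subsets of $\bb N$, so a family of pairwise incompatible
conditions is countable.

By Zorn's lemma, choose a filter $\fr G$ on $\bb N$ that is maximal among
the filters all of whose members meet every $[c]$. Each set $G \cap [c]$
with $G \in \fr G$ is infinite, because $c$ has arbitrarily many pairwise
incompatible extensions. Say that $c$ \emph{forces} a set
$Y \subseteq \bb N$ if $G \cap [c] \subseteq Y$ for some $G \in \fr G$,
and that $c$ \emph{decides} $Y$ if it forces $Y$ or $\bb N \setminus Y$.
Both properties pass to extensions of $c$, and the sets forced by $c$
form a filter of infinite sets.

Every $c$ has an extension that decides a given $Y$. Indeed, suppose that
no extension of $c$ forces $\bb N \setminus Y$, and put
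$Y' = Y \cup (\bb N \setminus [c])$. Let $G \in \fr G$ and let $c'$ be a
condition. If $c'$ is incompatible with $c$, then
$G \cap [c'] \subseteq Y'$. Otherwise $G \cap [c \cup c']$ meets $Y$. In
both cases $Y' \cap G$ meets $[c']$. So $Y' \in \fr G$ by maximality, and
$c$ forces $Y$.

For each $Y$, fix a maximal family $\cl C(Y)$ of pairwise incompatible
conditions that decide $Y$. It is countable, and by the last paragraph
every condition is compatible with some member of it.

\emph{Step 3: one projection for each requirement.} A \emph{requirement}
is a pair $(a,m)$, where $a = (a_n)$ is a self-adjoint contraction in
$\ell^{\infty}(\cl N)$ and $m \in \bb N$. For $r \in \cl Q$ put
$$Y(a,m,r) = \{ n : \osc(a_n,r) < 1/m \}.$$
Let $\Gamma(a,m)$ be the union of the domains of the conditions in
$\bigcup_{r \in \cl Q} \cl C(Y(a,m,r))$. This set is countable. It is
therefore bounded in $\fr c$, which has uncountable cofinality. There are
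$\fr c$ requirements, and every final segment of $\fr c$ has cardinality
$\fr c$. So we can recursively assign distinct ordinals
$\gamma(a,m) < \fr c$ to the requirements in such a way that
$\gamma(a,m)$ exceeds every element of $\Gamma(a,m)$. Define a projection
$p^{a,m} \in \ell^{\infty}(\cl N)$ by
$$p^{a,m}_n = \begin{cases} f_{\gamma(a,m)}(n) & \text{if }
\osc(a_n, f_{\gamma(a,m)}(n)) < 1/m, \\ 0 & \text{otherwise.} \end{cases}$$

\emph{Step 4: finitely many requirements can be met.} Let
$(a^1,m_1), \dots, (a^k,m_k)$ be distinct requirements, numbered so that
their ordinals satisfy $\gamma_1 < \dots < \gamma_k$. Let $W \in \fr W$
and let $\eta > 0$ satisfy $5\eta < 1/m_j$ for all $j$. We claim that
there are $n \in \bb N$ and $\xi \in W$ such that
$\omega_{\delta_n \otimes \xi}$ exceeds $1 - \eta$ at $q$ and at each
$p^{a^j,m_j}$.

Apply Step 1 to $W$ and $\eta$. Let $p_0$ be $k$-good and let $c_0$ be
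the empty condition. For $j = 1, \dots, k$ we shall choose a
$(k-j)$-good projection $p_j \le p_{j-1}$, a projection $r_j \in \cl Q$
with $\|r_j - p_j\| < \eta$, and a condition $c_j \supseteq c_{j-1}$ such
that
$$\operatorname{dom} c_j \subseteq [0,\gamma_j], \qquad
c_j(\gamma_j) = r_j, \qquad c_j \text{ forces } Y(a^j,m_j,r_j).$$

Suppose that $p_{j-1}$ and $c_{j-1}$ have been chosen. Let
$p^{(1)}, \dots, p^{(s)}$ be the list of $(k-j)$-good subprojections that
comes with $p_{j-1}$, and choose $r^{(t)} \in \cl Q$ with
$\|r^{(t)} - p^{(t)}\| < \eta$. Every $a^j_n$ has oscillation less than
$5\eta$ on some $r^{(t)}$, so the sets $Y_t = Y(a^j,m_j,r^{(t)})$ cover
$\bb N$. Enlarge $c_{j-1}$ by a compatible member of $\cl C(Y_1)$, enlarge
the result by a compatible member of $\cl C(Y_2)$, and so on. We arrive
at a condition $c$ that decides every $Y_t$. Its domain is contained in
$\operatorname{dom} c_{j-1} \cup \Gamma(a^j,m_j)$, and so lies strictly
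below $\gamma_j$. The complements of the $Y_t$ have empty intersection,
so $c$ forces some $Y_t$. For this $t$, put $p_j = p^{(t)}$ and
$r_j = r^{(t)}$, and extend $c$ to $c_j$ by setting
$c_j(\gamma_j) = r_j$.

The final condition $c_k$ forces $[c_k]$ and every $Y(a^j,m_j,r_j)$.
Hence there are infinitely many $n$ such that $p^{a^j,m_j}_n = r_j$ for
all $j$. Take $\xi \in W$ in the range of $p_k$. It lies in the range of
every $p_j$, so $\langle r_j \xi, \xi \rangle > 1 - \eta$. Choosing one of
these $n$ so large that $\langle q_n \xi, \xi \rangle > 1 - \eta$ proves
the claim.

\emph{Step 5: the limit.} Since $\fr W$ is directed, Step 4 and the
compactness of the state space give a state $\Psi$ that satisfies (ii)
and (iii) and has $\Psi(p^{a,m}) = 1$ for every requirement. By (iii),
$\Psi$ is multiplicative, and hence pure, on the algebra $\ell^{\infty}$
of scalar sequences.

Let $\rho \le 2\Psi$ be a state on $\ell^{\infty}(\cl N)$ and let $(a,m)$
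be a requirement. Then $\rho = \Psi$ on $\ell^{\infty}$, and $\rho(p) = 1$
for $p = p^{a,m}$. By the definition of $p$ there is
$\lambda \in \ell^{\infty}$ with $\|p(a - \lambda)p\| \le 1/m$. Therefore
$$|\rho(a) - \Psi(\lambda)| = |\rho(p(a - \lambda)p)| \le 1/m.$$
The same estimate holds with $\Psi$ in place of $\rho$, so
$|\rho(a) - \Psi(a)| \le 2/m$. Since $a$ and $m$ are arbitrary, (i)
follows.
\end{proof}

To find persistent sets we work with states that live on finitely many
blocks, but at infinity inside those blocks. Let
$\cl H = \bigoplus_{i \in \bb N} \cl H_i$ be separable. For a projection
$p \in \cl N$, let $\Sigma(p)$ be the set of states $\rho$ on $B(\cl H)$
that vanish on the compact operators and satisfy $\rho(pP_F) = 1$ for
some finite $F \subseteq \bb N$. This set is convex. If
$\rho \in \Sigma(p)$ and $\rho(P_C) > 0$, then the state
$\rho^C(x) = \rho(P_C x P_C)/\rho(P_C)$ is also in $\Sigma(p)$. Comparing
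the two vector states in the GNS representation of $\rho$ gives
\begin{equation} \label{cut}
\|\rho - \rho^C\| \le 2 \sqrt{1 - \rho(P_C)}.
\end{equation}

We need Glimm's lemma \cite[11.2.1]{Di} in the following form. If a state
$\rho$ on $B(\cl H)$ vanishes on the compact operators and $\rho(e) = 1$
for a projection $e$, then $\rho$ is a limit of states $\omega_{\xi}$
with $\xi \in e \cl H$.

Given $b = b^* \in \cl N$ and $\epsilon > 0$, we call a state $\rho$
{\bf $(b,\epsilon)$-balanced} if
$$|\rho(bP_i)| \le \epsilon \rho(P_i) \quad \text{for every } i.$$

\begin{lemma} \label{assemble} Let $\rho_s$ be countably many
$(b,\epsilon)$-balanced states in $\Sigma(p)$ and let
$\cl X \subseteq B(\cl H)$ be countable. Then there are a projection
$p' \le p$ in $\cl N$ with $\|p'bp'\| \le 2\epsilon$ and states
$\rho'_s \in \Sigma(p')$ such that $\rho'_s = \rho_s$ on $\cl X$.
\end{lemma}

\begin{proof} Let $F_s$ be the finite set $\{ i : \rho_s(P_i) > 0 \}$, and
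let $s(1), s(2), \dots$ list every index $s$ infinitely often. We choose
finitely supported unit vectors $\xi^n \in p \cl H$ recursively. Let $r$
be the projection onto the span of the vectors $\xi^l_i$ and $pb\xi^l_i$
with $l < n$ and $i \in \bb N$. It has finite rank, belongs to $\cl N$
and is dominated by $p$. So $\rho_{s(n)}$ takes the value $1$ at the
projection $(p - r)P_{F_{s(n)}}$. By Glimm's lemma there is a unit vector
$\xi^n$ in the range of this projection such that
$$|\langle b \xi^n_i, \xi^n_i \rangle| < 2 \epsilon \|\xi^n_i\|^2
\quad \text{for } i \in F_{s(n)},$$
and such that $\omega_{\xi^n}$ is within $1/n$ of $\rho_{s(n)}$ on the
first $n$ elements of $\cl X$.

The vectors $\xi^n_i$ are pairwise orthogonal, and
$\langle b \xi^l_i, \xi^n_j \rangle = 0$ unless $(l,i) = (n,j)$. Let $p'$
be the projection onto their closed span. Then $p' \in \cl N$ and
$p' \le p$. The operator $p'bp'$ is diagonal with respect to these
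vectors, so its norm is at most $2\epsilon$. Finally, let $\rho'_s$ be a
cluster point of the sequence of states $\omega_{\xi^n}$ with $s(n) = s$.
It vanishes on the compact operators because the $\xi^n$ are orthonormal,
and it has the other required properties by construction.
\end{proof}

For the next two results, let $\cl K = \bigoplus_{i \in \bb N} \cl K_i$ be
a block decomposition of a separable Hilbert space. Let
$\cl H = \cl K \otimes \ell^2$, with blocks $\cl K_i \otimes \ell^2$ and
block diagonal algebra $\cl N$. We use the same symbols $P_A$ and $\cl Z$
for both decompositions.

\begin{thm} \label{purify} For a state $\omega$ on $B(\cl K)$, the
following are equivalent:
\begin{itemize}
\item[(i)] $\omega$ is multiplicative on $\cl Z$,
\item[(ii)] there is a state $\Psi$ on $B(\ell^2 \otimes \cl H)$ that is
pure on $\ell^{\infty}(\cl N)$ and satisfies
$\Psi(I \otimes T \otimes I) = \omega(T)$ for every $T \in B(\cl K)$.
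\end{itemize}
Moreover, given $q$ as in Theorem \ref{pure}, the state in (ii) can be
chosen to be a limit of states $\omega_{\delta_n \otimes \xi}$ and to
satisfy $\Psi(q) = 1$.
\end{thm}

\begin{proof} The algebra $I \otimes \cl Z$ is central in
$\ell^{\infty}(\cl N)$, so (ii) implies (i).

Assume (i). Given $T_1, \dots, T_d \in B(\cl K)$ and $\tau > 0$, put
$x_j = T_j \otimes I$. Let $W$ be the set of finitely supported unit
vectors $\xi \in \cl H$ with
$|\langle x_j \xi, \xi \rangle - \omega(T_j)| < \tau$ for all $j$. These
sets form a downward directed family. By Theorem \ref{pure}, it is enough
to prove that each of them is persistent.

Let $\cl L$ consist of the projections $p \in \cl N$ for which the closure
of $\Sigma(p)$ contains a state $\sigma$ that is multiplicative on
$\cl Z$ and has $\sigma(x_j) = \omega(T_j)$ for all $j$. Condition (a) of
Definition \ref{pers} follows from Glimm's lemma.

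Next we show that $I \in \cl L$. The state $\omega$ is a limit of convex
combinations of states $\omega_{\zeta}$ with $\zeta \in \cl K$ finitely
supported. For each such $\zeta$, any cluster point of the sequence
$(\omega_{\zeta \otimes \delta_t})_t$ lies in $\Sigma(I)$. By convexity
and compactness, the closure of $\Sigma(I)$ contains a state $\sigma$
with $\sigma(T \otimes I) = \omega(T)$ for all $T$.

It remains to prove (b). Let $p \in \cl L$, with corresponding state
$\sigma$, and let $\fr U$ be the ultrafilter
$\{ A : \sigma(P_A) = 1 \}$. Given $a = a^* \in \cl N$ and
$\epsilon > 0$, put $b = a - \sigma(a) I$. For a finite set $F$ and
$m \in \bb N$, call the pair $(F,m)$ \emph{admissible} if there is a
$(b,\epsilon)$-balanced state $\rho_{F,m} \in \Sigma(p)$ with
\begin{equation} \label{adm}
\rho_{F,m}(P_F) = 1, \qquad |\rho_{F,m}(x_j) - \omega(T_j)| < 1/m
\quad (1 \le j \le d).
\end{equation}
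We claim that for every $A \in \fr U$ and every $m$ there is an
admissible pair $(F,m)$ with $F \subseteq A$.

Consider the affine map from $\Sigma(p)$ to $\ell^1 \oplus \bb C^{d+1}$
given by
$$\Lambda(\rho) = \Big( \big(\rho(bP_i)\big)_i, \
\big(\rho(x_j) - \omega(T_j)\big)_j, \ 1 - \rho(P_A) \Big).$$
If $\rho \to \sigma$ and $z = \sum_i z_i P_i \in \cl Z$, then
$$\sum_i z_i \rho(bP_i) = \rho(bz) \longrightarrow \sigma(bz)
= \sigma(b)\sigma(z) = 0.$$
So $0$ is in the weak closure of the convex set $\Lambda(\Sigma(p))$, and
hence in its norm closure. Given $\eta > 0$, we may therefore choose
$\rho \in \Sigma(p)$ with
$$\sum_i |\rho(bP_i)| < \epsilon \eta, \qquad
|\rho(x_j) - \omega(T_j)| < \eta, \qquad \rho(P_A) > 1 - \eta.$$
The set $B = \{ i : |\rho(bP_i)| > \epsilon \rho(P_i) \}$ has
$\rho(P_B) < \eta$. Hence the finite set
$F = \{ i \in A \setminus B : \rho(P_i) > 0 \}$ has
$\rho(P_F) > 1 - 2\eta$. The state $\rho^F$ is $(b,\epsilon)$-balanced,
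and by \eqref{cut} it satisfies \eqref{adm} once $\eta$ is small. This
proves the claim.

There are only countably many admissible pairs. Apply Lemma
\ref{assemble} to the states $\rho_{F,m}$, with $\cl X$ consisting of the
$x_j$ and the $P_F$ for finite $F$. We obtain $p' \le p$ with
$\osc(a,p') \le 2\epsilon$ and states $\rho'_{F,m} \in \Sigma(p')$ that
satisfy \eqref{adm}. By the claim and compactness, the closure of
$\Sigma(p')$ contains a state $\sigma'$ with
$\sigma'(x_j) = \omega(T_j)$ for all $j$ and $\sigma'(P_A) = 1$ for all
$A \in \fr U$. Such a state is multiplicative on $\cl Z$, so
$p' \in \cl L$.
\end{proof}

Following \cite{PR}, the {\bf uniqueness domain} of a state on a
subalgebra is the set of operators on which all of its state extensions
agree. We call an operator $T$ with $E(T) = 0$ {\bf block pavable} if for
each $\epsilon > 0$ the index set has a finite partition
$\{A_1, \dots, A_r\}$ with $\|P_{A_k} T P_{A_k}\| \le \epsilon$ for all
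$k$. The equivalence of (i) and (ii) below is Anderson's compactness
argument \cite{An1}. Condition (iii) is the new one. It says that, once
there is enough multiplicity, the non-central projections of the algebra
are of no help in proving uniqueness.

\begin{cor} \label{pave} For $T \in B(\cl K)$ with $E(T) = 0$, the
following are equivalent:
\begin{itemize}
\item[(i)] $T$ is block pavable,
\item[(ii)] $\omega(T) = 0$ for every state $\omega$ on $B(\cl K)$ that is
multiplicative on $\cl Z$,
\item[(iii)] $I \otimes T \otimes I$ is in the uniqueness domain of every
pure state on $\ell^{\infty}(\cl N)$.
\end{itemize}
\end{cor}

\begin{proof} Every state $\phi$ on $\ell^{\infty}(\cl N)$ has the
extension $\phi \circ E$, which vanishes at $I \otimes T \otimes I$. So
(ii) and (iii) are equivalent by Theorem \ref{purify}.

If $\omega$ is multiplicative on $\cl Z$, then every finite partition has
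a member $A$ with $\omega(P_A) = 1$, and
$|\omega(T)| \le \|P_A T P_A\|$. Thus (i) implies (ii).

Suppose that (i) fails for some $\epsilon$. Then the complements of the
sets $A$ with $\|P_A T P_A\| \le \epsilon$ have the finite intersection
property, so they lie in an ultrafilter $\fr U$. For each $A \in \fr U$
we have $\|P_A T P_A\| > \epsilon$, so there is a unit vector $\zeta_A$
in the range of $P_A$ with
$|\langle T \zeta_A, \zeta_A \rangle| > \epsilon/2$. A cluster point of
the net $(\omega_{\zeta_A})_{A \in \fr U}$ violates (ii).
\end{proof}

We now specialize to a single operator. Let
$\cl K = \ell^2 \otimes \ell^2(\bb Z)$, with blocks
$\delta_i \otimes \ell^2(\bb Z)$. Define $S \in B(\cl K)$ by
\begin{equation} \label{S}
S(\delta_j \otimes \delta_{i-j}) = \delta_i \otimes \delta_{j-i}
\qquad (1 \le i < j),
\end{equation}
and let $S$ vanish on the other basis vectors. Then $S$ is a partial
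isometry with $S^2 = 0$. It is {\bf strictly upper triangular}, meaning
that $P_i S P_j = 0$ for $i \ge j$. The contraction $S + S^*$ fixes the
unit vectors
$$\zeta_{i,j} = (\delta_i \otimes \delta_{j-i} +
\delta_j \otimes \delta_{i-j})/\sqrt{2}, \qquad i < j.$$
Every pair of blocks supports one of these, so $S$ is not block pavable.
Corollary \ref{pave} thus already gives a pure state $\phi$ with more
than one extension. To make $\phi \circ E$ fail to be pure, we need a
second extension that is dominated by a multiple of $\phi \circ E$. It
will come from vectors that are supported on only two blocks.

\begin{prop} \label{two} Let $\cl H = \cl K \otimes \ell^2$ and
$X = (S + S^*) \otimes I$. Let $W$ be the set of unit vectors
$\xi \in \cl H$ that are supported on two blocks and satisfy
$\langle X \xi, \xi \rangle > 1/4$. Then $W$ is persistent.
\end{prop}

\begin{proof} For a finite set $F = \{ i_1 < \dots < i_m \}$, put
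$$X_F = \sum_{k=1}^{m-1} \big( P_{i_k} X P_{i_{k+1}} +
P_{i_{k+1}} X P_{i_k} \big).$$
Then $\|X_F\| \le 2$. If $F$ consists of consecutive elements of a finite
set $G$, then $P_F X_G P_F = X_F$.

Let $\cl L$ consist of the projections $p \in \cl N$ for which there are
$\beta > 1/2$, $m \ge 2$ and an infinite set $A \subseteq \bb N$ with the
following property: for every $m$-element set $F \subseteq A$ there is
$\rho_F \in \Sigma(p)$ with $\rho_F(P_F) = 1$ and
$\rho_F(X_F) \ge \beta$. Cluster points of the sequences
$(\omega_{\zeta_{i,j} \otimes \delta_t})_t$ show that $I \in \cl L$, with
$m = 2$ and $\beta = 1$.

To check (a), let $p \in \cl L$ and take any $F$ as above. By Glimm's
lemma there is a unit vector $\zeta$ in the range of $pP_F$ with
$\langle X_F \zeta, \zeta \rangle > 1/2$. Thus
$$\sum_{k} \operatorname{Re} \langle X \zeta_{i_{k+1}}, \zeta_{i_k} \rangle
> \frac14 \ge \frac14 \sum_{k} \|\zeta_{i_{k+1}}\| \, \|\zeta_{i_k}\|.$$
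So there are unit vectors $u, v \in p \cl H$, lying in two different
blocks, with $\operatorname{Re} \langle Xu, v \rangle > 1/4$. Since
$E(X) = 0$, the vector $(u + v)/\sqrt{2}$ belongs to $W$.

To check (b), let $p \in \cl L$, with data $\beta, m, A, \rho_F$. We may
assume that $\|a\| \le 1$ and $\epsilon < 1$. Attach to each
$F = \{ i_1 < \dots < i_m \} \subseteq A$ the $2m$ numbers
$$\rho_F(P_{i_k}), \quad \rho_F(aP_{i_k}) \qquad (1 \le k \le m),$$
which lie in $[-1,1]$. By Ramsey's theorem we may replace $A$ by an
infinite subset on which each of these $2m$ functions of $F$ varies by at
most $\epsilon/(4m)$. Fix one $m$-element set $F_* \subseteq A$, and put
$\lambda = \rho_{F_*}(a)$ and $b = a - \lambda I$.

Let $L > 2m$ be a large integer. Given
$G = \{ j_1 < \dots < j_{L+m-1} \} \subseteq A$, consider the windows
$F_s = \{ j_s, \dots, j_{s+m-1} \}$ for $1 \le s \le L$, and put
$$\rho = \frac{1}{L} \sum_{s=1}^{L} \rho_{F_s} \in \Sigma(p), \qquad
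C = \{ j_m, \dots, j_L \}.$$
We have $\rho(X_G) \ge \beta$. Each $j \in C$ lies in exactly $m$ windows,
and occupies each of the positions $1, \dots, m$ in exactly one of them.
Comparing with $F_*$ position by position, we get
$$|L \rho(P_j) - 1| \le \epsilon/4, \qquad
|L \rho(aP_j) - \lambda| \le \epsilon/4 \qquad (j \in C).$$
Hence $L |\rho(bP_j)| \le \epsilon/2 \le \epsilon L \rho(P_j)$ for
$j \in C$, and so $\rho^C$ is $(b,\epsilon)$-balanced. Fewer than $2m$
windows fail to lie inside $C$, so $\rho(P_C) \ge 1 - 2m/L$. By
\eqref{cut},
$$\rho^C(X_C) = \rho^C(X_G) \ge \beta - 4\sqrt{2m/L} =: \beta'.$$
Fix $L$ so large that $\beta' > 1/2$.

Let $A'$ be $A$ with its first $m-1$ elements removed, and let
$m' = L - m + 1$. Every $m'$-element set $C \subseteq A'$ arises as above
from some $G \subseteq A$. So for each such $C$ we have a
$(b,\epsilon)$-balanced state in $\Sigma(p)$ that is $1$ at $P_C$ and at
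least $\beta'$ at $X_C$. Apply Lemma \ref{assemble} to these states, with
$\cl X$ consisting of the $P_C$ and the $X_C$. We obtain $p' \le p$ with
$\osc(a,p') \le 2\epsilon$, and $p' \in \cl L$ with data
$\beta', m', A'$.
\end{proof}

The projection $q$ in Theorem \ref{pure} lets us pass to finite
dimensional blocks, and these can be placed in many algebras. Let
$\{P_j\}_{j \in J}$ be mutually orthogonal non-zero projections with sum
$I$ in a von Neumann algebra $\cl M$. As before, put
$E(x) = \sum_j P_j x P_j$. We call this partition of the identity
{\bf unbounded} if the following holds. For every $d \in \bb N$ and every
finite $J_0 \subseteq J$, there are a non-zero projection $g \in \cl M$
and $d$ indices $j \notin J_0$, for each of which $P_j$ dominates $d$
mutually orthogonal projections equivalent to $g$. When $\cl M$ is the
algebra of all operators on a Hilbert space, this says that for every $d$
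there are infinitely many blocks of dimension at least $d$.

\begin{thm} \label{fail} Let $\{P_j\}_{j \in J}$ be an unbounded partition
of the identity in a von Neumann algebra $\cl M$. Then:
\begin{itemize}
\item[(i)] there is a pure state $\phi$ on $E(\cl M)$ such that
$\phi \circ E$ is not pure on $\cl M$,
\item[(ii)] there are a partial isometry $T \in \cl M$, with $T^2 = 0$ and
$E(T) = 0$, and a pure state on $E(\cl M)$ whose state extensions take
every value in $[0,1]$ at $T + T^*$.
\end{itemize}
If $J = \bb N$, then $T$ can be taken to be strictly upper triangular.
\end{thm}

\begin{proof} Let $\cl H$, $\cl N$ and $X$ be as in Proposition \ref{two}.
Let $q_n$ be the projection onto the span of the vectors
$\delta_i \otimes \delta_k \otimes \delta_t$ with $i, |k|, t \le n$. With
$d_n = n(2n+1)$ and $D_n$ the diagonal matrices in $M_n$, put
$$\cl B_n = B(q_n \cl H) = M_n \otimes M_{d_n}, \qquad
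\cl A_n = q_n \cl N q_n = D_n \otimes M_{d_n}.$$
Let $\cl B = \prod_n \cl B_n$ and
$\cl A = \prod_n \cl A_n = q \ell^{\infty}(\cl N) q$. The element
$T_0 = q(I \otimes S \otimes I)q$ of $\cl B$ is a partial isometry with
square $0$, because $q$ is diagonal in the basis used to define $S$.

Theorem \ref{pure} and Proposition \ref{two} give, by restriction, a state
$\Psi_1$ on $\cl B$ that is pure on $\cl A$ and has
$\Psi_1(T_0 + T_0^*) \ge 1/4$. A unit vector $\xi$ supported on two blocks
satisfies $\omega_{\xi} \le 2 \omega_{\xi} \circ E$. So by Theorem
\ref{pure}(iii) we also have $\Psi_1 \le 2 \Psi_1 \circ E$.

Next take a free ultrafilter $\fr U$ on $\bb N$, and choose $i < j$ in
each $A \in \fr U$. A cluster point $\omega$ of the resulting net of
states $\omega_{\zeta_{i,j}}$ is multiplicative on $\cl Z$ and has
$\omega(S + S^*) = 1$. Theorem \ref{purify} therefore gives a state
$\Psi_2$ on $\cl B$ that is pure on $\cl A$ and has
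$\Psi_2(T_0 + T_0^*) = 1$.

We now move these two states to $\cl M$. Since the partition is
unbounded, we can choose distinct indices $j(n,i)$, $1 \le i \le n$, and
injective *-homomorphisms $\iota_n : \cl B_n \to \cl M$ with
$\iota_n(e_{i,i} \otimes I) \le P_{j(n,i)}$, where the $e_{i,i}$ are the
diagonal matrix units. If $J = \bb N$, we choose the indices to increase
in the lexicographic order of $(n,i)$. Put $u_n = \iota_n(I)$. For a
suitable von Neumann algebra $\cl R_n$ we have
$$u_n \cl M u_n = \cl B_n \otimes \cl R_n, \qquad
u_n E(\cl M) u_n = \cl A_n \otimes \cl R_n.$$
Choose a pure state $\theta_n$ on $\cl R_n$, and define
$\iota : \cl B \to \cl M$ and $\Phi : \cl M \to \cl B$ by
$$\iota((y_n)_n) = \sum_n \iota_n(y_n), \qquad
\Phi(x) = \big( (\mathrm{id} \otimes \theta_n)(u_n x u_n) \big)_n.$$
Then $\Phi$ is unital and positive, $\Phi \circ \iota$ is the identity,
and both maps intertwine the expectations $E$.

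We claim that if $\phi_0$ is a pure state on $\cl A$, then
$\phi_0 \circ \Phi$ is pure on $E(\cl M)$. Let
$\rho \le 2 \phi_0 \circ \Phi$ be a state on $E(\cl M)$, let
$a \in E(\cl M)$ and let $\epsilon > 0$. By the excision theorem
\cite[Proposition 2.2]{AAP}, there is a net of positive contractions
$h \in \cl R_n$ with $\theta_n(h) = 1$ and
$\|h(y - \theta_n(y)I)h\| \to 0$ for every $y \in \cl R_n$. Apply this to
the finitely many matrix entries of $u_n a u_n$. We find a positive
contraction $h_n \in I \otimes \cl R_n$ with
$(\mathrm{id} \otimes \theta_n)(h_n) = I$ and
$\|h_n (a - \iota \Phi(a)) h_n\| \le \epsilon$.

Put $h = \sum_n h_n \in E(\cl M)$. Since the indices $j(n,i)$ are
distinct, $u_n E(\cl M) u_l = 0$ for $n \ne l$. Hence
$\|h(a - \iota \Phi(a))h\| \le \epsilon$. Also $\Phi(h) = I$, so
$\rho(h) = 1$. Letting $\epsilon \to 0$ gives
$\rho(a) = \rho(\iota \Phi(a))$. Taking $a = I$, we see that
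$\rho \circ \iota$ is a state on $\cl A$. It is dominated by $2\phi_0$,
and so equals $\phi_0$. Thus $\rho = \phi_0 \circ \Phi$, which proves the
claim.

Let $T = \iota(T_0)$ and $\psi_k = \Psi_k \circ \Phi$. By the claim, both
$\psi_1$ and $\psi_2$ are pure on $E(\cl M)$. We have
$\psi_1 \le 2 \psi_1 \circ E$, and $\psi_1 \ne \psi_1 \circ E$ because
$\psi_1(T + T^*) \ge 1/4$ and $E(T) = 0$. This proves (i). The convex
combinations of $\psi_2$ and $\psi_2 \circ E$ prove (ii).
\end{proof}

We can now prove the main theorem. Its positive half uses the paving
theorem \cite[Theorem 6.1]{MSS}, which by compactness has the following
form. For every set $J$, every operator on $\ell^2(J)$ with zero diagonal
is block pavable for the decomposition of $\ell^2(J)$ into its one
dimensional coordinate subspaces.

\begin{thm} \label{main} Let $\cl H$ be any Hilbert space and let
$\cl N \subseteq B(\cl H)$ be a von Neumann algebra containing $I$. Then
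the following are equivalent:
\begin{itemize}
\item[(i)] every pure state on $\cl N$ has exactly one state extension to
$B(\cl H)$,
\item[(ii)] $\cl N$ is a block diagonal algebra, and $\phi \circ E$ is
pure on $B(\cl H)$ for every pure state $\phi$ on $\cl N$,
\item[(iii)] $\cl N$ is a block diagonal algebra, and there is
$d \in \bb N$ such that all but finitely many blocks have dimension at
most $d$,
\item[(iv)] $\cl N$ is a block diagonal algebra, and every
$T \in B(\cl H)$ with $E(T) = 0$ is block pavable.
\end{itemize}
\end{thm}

\begin{proof} By Theorem \ref{fail}(i), (ii) implies (iii).

Assume (iii) and let $E(T) = 0$. Put each of the exceptional indices in a
set by itself. Embed the remaining blocks in $\bb C^d$. The compression of
$T$ to these blocks becomes a $d \times d$ matrix whose entries are
operators with zero diagonal. Pave each entry to within $\epsilon/d$ and
take the common refinement of the $d^2$ partitions. This proves (iv).

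Assume (iv). An extension of a pure state $\phi$ on $\cl N$ is
multiplicative on $\cl Z$. As in the proof of Corollary \ref{pave}, it
vanishes on every block pavable operator, and so it equals
$\phi \circ E$. Thus (iv) implies (i).

Finally, assume (i). A unique extension of a pure state is pure, so to
prove (ii) we only have to show that $\cl N$ is block diagonal.

We first show that $\cl N' \subseteq \cl N$. Otherwise there is a
projection $r \in \cl N' \setminus \cl N$. The product $z$ of the central
supports of $r$ and $I - r$ is then non-zero. The maps $x \mapsto xr$ and
$x \mapsto x(I - r)$ are both injective *-homomorphisms on $\cl N z$. So
a pure state $\phi$ on $\cl N$ with $\phi(z) = 1$ has one extension that
is $1$ at $r$ and another that is $1$ at $I - r$, contrary to (i). Hence
$\cl N'$ is the center $\cl Z$ of $\cl N$, and $\cl N = \cl Z'$.

It remains to see that $\cl Z$ is atomic. Suppose that a non-zero
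projection $z \in \cl Z$ dominates no minimal projection of $\cl Z$. Take
a unit vector $\xi \in z \cl H$ and let $e \in \cl N$ be the projection
onto the closure of $\cl Z \xi$. The abelian algebra $\cl Z e$ has a
cyclic vector, so $e \cl N e = (\cl Z e)' = \cl Z e$ is a non-atomic MASA
in $B(e \cl H)$. By Maharam's theorem \cite{Ma}, after making $e$ smaller
we may assume that this MASA is $L^{\infty}(\{-1,1\}^{\Omega})$ acting on
$L^2(\{-1,1\}^{\Omega})$, for a set $\Omega \supseteq \bb N$. Property (i)
passes to the inclusion $e \cl N e \subseteq B(e \cl H)$. For countable
$\Omega$ this contradicts \cite{KS}.

For general $\Omega$, let $w_s$ be the Walsh function of a finite set
$s \subseteq \Omega$, and define a self-adjoint unitary by
$H w_s = (-1)^{\max (s \cap \bb N)} w_s$, where $\max \emptyset = 0$. Let
$U_n$ be multiplication by the $n$-th coordinate function. Then
$U_n H U_n$ converges strongly to $I$ along even $n$ and to $-I$ along odd
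$n$. If $D$ is in the MASA and $D \ge H$, then
$D = U_n D U_n \ge U_n H U_n$ for all $n$, so $D \ge I$. Likewise
$D \le H$ implies $D \le -I$. By \cite[Proposition 2.2]{PR}, the
extensions of a state $\phi$ take at $H$ all values between
$\sup \{ \phi(D) : D \le H \}$ and $\inf \{ \phi(D) : D \ge H \}$. So
they take every value in $[-1,1]$, which is again a contradiction.

Thus $\cl Z$ is atomic, and $\cl N = \cl Z'$ is the block diagonal algebra
determined by the minimal projections of $\cl Z$.
\end{proof}

\begin{remark} For $\prod_n M_{k_n}$ acting on $\bigoplus_n \bb C^{k_n}$,
uniqueness holds exactly when $\sup_n k_n < \infty$. No slow rate of
growth of the $k_n$ can save it. By Theorem \ref{fail}(ii), the failure is
always visible on a strictly upper triangular operator, the class that
was shown to be decisive for one dimensional blocks in \cite{CT, PR}.
\end{remark}

\begin{cor} \label{coeff} \mbox{}
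\begin{itemize}
\item[(i)] Let $\{P_j\}_{j \in J}$ be a partition of the identity in a
factor $\cl M$ of type II or III. Every pure state on $E(\cl M)$ extends
uniquely to $\cl M$ if and only if $J$ is finite.
\item[(ii)] Let $\cl R$ be a von Neumann algebra with separable predual.
Every pure state on $\ell^{\infty} \vt \cl R$ extends uniquely to
$B(\ell^2) \vt \cl R$ if and only if $\cl R$ is a finite direct sum of
matrix algebras over abelian von Neumann algebras.
\end{itemize}
\end{cor}

\begin{proof} (i) If $J$ is finite, a pure state on $E(\cl M)$ takes the
value $1$ at some $P_j$, and $P_j \cl M P_j \subseteq E(\cl M)$. So its
extension is unique. Now let $J$ be infinite. Among finitely many
non-zero projections in $\cl M$, one is subequivalent to all of the
others, and it is a sum of $d$ equivalent projections for any $d$. Hence
the partition is unbounded and Theorem \ref{fail} applies.

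(ii) If $\cl R$ is not of the stated form, then for every $d$ it contains
$d$ mutually orthogonal, equivalent, non-zero projections. So the
partition $\{ e_{j,j} \otimes I \}$ is unbounded and Theorem \ref{fail}
applies. For the converse we may assume that $\cl R = M_d \otimes \cl C$
with $\cl C$ abelian. By \cite[Lemma 3.1]{PV}, every self-adjoint element
of $B(\ell^2) \vt \cl C$ with zero diagonal can be paved, to any accuracy,
by finitely many projections in $\ell^{\infty} \vt \cl C$ with sum $I$.
These projections are central in $\ell^{\infty} \vt \cl R$. Paving the
real and imaginary parts of the $d^2$ entries of an operator, we conclude
as in the proof of Theorem \ref{main}.
\end{proof}

We finish with Toeplitz operators, for which one of the two amplifications
in Corollary \ref{pave} is unnecessary. Let $\cl E$ be a separable Hilbert
space. An operator $T = (T_{i,j})$ on $\ell^2 \otimes \cl E$, with entries
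in $B(\cl E)$, is {\bf block Toeplitz} if $T_{i,j}$ depends only on
$i - j$.

\begin{thm} \label{toep} Let $T \in B(\ell^2 \otimes \cl E)$ be block
Toeplitz with $E(T) = 0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is block pavable,
\item[(ii)] the block Toeplitz operator $T \otimes I$ is in the uniqueness
domain of every pure state on
$\ell^{\infty} \vt B(\cl E \otimes \ell^2)$.
\end{itemize}
There is a strictly upper triangular block Toeplitz operator for which
both conditions fail.
\end{thm}

\begin{proof} That (i) implies (ii) is proved as in Corollary \ref{pave}.

Suppose that (i) fails. Put $\cl K = \ell^2 \otimes \cl E$ and
$\cl H = \cl K \otimes \ell^2$, so that
$\cl N = \ell^{\infty} \vt B(\cl E \otimes \ell^2)$, and let
$q_n = P_{\{1, \dots, n\}}$. By Corollary \ref{pave} and Theorem
\ref{purify}, there is a limit $\Psi$ of states
$\omega_{\delta_n \otimes \xi}$ that is pure on $\ell^{\infty}(\cl N)$ and
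has $\Psi(q) = 1$ and $\Psi(I \otimes T \otimes I) \ne 0$.

Split $\bb N$ into consecutive intervals $J_1, J_2, \dots$ with
$|J_n| = n$. Let $V : \ell^2 \otimes \cl H \to \cl H$ be the partial
isometry with $V^*V = q$ that carries $\delta_n \otimes q_n \cl H$ onto
$P_{J_n} \cl H$ by translating the block index. The map
$x \mapsto V^* x V$ is a *-isomorphism from $\cl N$ onto
$q \ell^{\infty}(\cl N) q$. So the state $\psi(x) = \Psi(V^* x V)$ on
$B(\cl H)$ is pure on $\cl N$.

The value of $\Psi$ at an operator depends only on the compressions of
that operator to the subspaces $\delta_n \otimes \cl H$. Since $T$ is
block Toeplitz, these compressions of $V^*(T \otimes I)V$ are the
operators $q_n (T \otimes I) q_n$. Hence
$$\psi(T \otimes I) = \Psi(q (I \otimes T \otimes I) q)
= \Psi(I \otimes T \otimes I) \ne 0 = \psi(E(T \otimes I)),$$
and (ii) fails.

For the last statement, take the operator $S$ of \eqref{S}. It is block
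Toeplitz, it is strictly upper triangular, and it is not block pavable.
\end{proof}

\end{document}
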